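\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\vv}{\mathbf v}
\newcommand{\Mv}{\cM_{\vv}}
\newcommand{\Mt}{\widetilde{\cM}}
\newcommand{\Mtv}{\widetilde{\cM}_{\vv}}
\newcommand{\Sit}{\widetilde{\Sigma}}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newenvironment{stmt}[2]
{\par\medskip\noindent\textbf{(#1) #2.}\ \itshape}{\par\medskip}

\title[O'Grady's six dimensional variety]
{O'Grady's six dimensional symplectic variety and its exceptional divisor}
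\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A compact K\"ahler manifold is \emph{irreducible symplectic} if it is simply connected and its space of holomorphic two-forms is spanned by a symplectic form. In dimension six Beauville \cite{B} described two deformation classes, with $b_2=23$ and $b_2=7$, and O'Grady \cite{O2} discovered a third. We give a short proof of O'Grady's theorem, whose statement we now recall.

Let $J$ be the Jacobian of a smooth complex projective curve of genus two. Let $\Theta$ be a theta divisor, $\Jh=\operatorname{Pic}^0(J)$, and $\eta\in H^4(J;\ZZ)$ the class of a point. As in \cite{O2} we assume that
\[
\text{no divisor $A$ on $J$ satisfies both $A\cdot\Theta=0$ and $A^2=-2$.}\tag{1.1}
\]
Let $\Mv$ be the moduli space of $\Theta$-semistable sheaves on $J$ with Chern character $\vv=2-2\eta$. Let $\pi_\vv\colon\Mtv\to\Mv$ be its symplectic desingularization, recalled in \S2.2, and $\omt_\vv$ the symplectic form. Consider
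\[
a_\vv\colon\Mv\to T:=J\times\Jh,\qquad [F]\mapsto\Bigl(\sum c_2(F),\ \det F\Bigr),
\]
where $\sum$ adds up the points of a zero-cycle. Put
\[
\cM:=a_\vv^{-1}(0),\qquad \Mt:=(a_\vv\circ\pi_\vv)^{-1}(0),\qquad \omt:=\omt_\vv|_{\Mt}.
\]

\begin{stmt}{1.2}{Theorem (O'Grady)}
$\Mt$ is a smooth, connected and simply connected projective variety of dimension $6$. The form $\omt$ is symplectic and spans $H^{2,0}(\Mt)$, and $b_2(\Mt)=8$.
\end{stmt}

The proof in \cite{O2} uses the generalized Lefschetz hyperplane theorem to replace $\Mt$ by a subvariety with three components. Most of that paper is spent on describing these components and their intersections. The topology of $\Mt$ was studied further in \cite{R,MRS,W}, by means of a Lagrangian fibration and a rational double cover. To my knowledge the later literature starts from Theorem (1.2) and does not reprove it.

Our proof rests on the exceptional divisor $\Sit$ of $\Mt\to\cM$, which is generically a $\PP^1$-bundle over $T/\pm1$. There are two main observations.
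\begin{enumerate}
\item Since $\Sit$ is rigid and has no non-trivial finite coverings, it lifts to the Bogomolov cover of $\Mt$, where it is pulled back from one factor. A second factor would split the polynomial $1+6s^2+s^4$, which counts the holomorphic forms on $T/\pm1$. This forces $\Mt$ to be irreducible symplectic.
\item Classes orthogonal to $\Sit$ for the Beauville form restrict to alternating forms on $H_1(T;\CC)\cong\CC^8$, and isotropic classes give forms of rank at most $4$. Linear algebra then yields $b_2\le8$.
\end{enumerate}

Several ingredients come from earlier work. The passage from a quadric of half-rank two-forms to a Clifford module is due to Soldatenkov and Verbitsky \cite{SV}, who applied it to trianalytic tori. Their dimension count would give $b_2\le 9$ here, and a sign argument of Hurwitz--Radon type gains the last unit. The restriction $H^2(\cM)\to H^2(T)$ was studied, with Theorem (1.2) in hand, by Bertini and Giovenzana \cite{BG} and by Floccari and Fu \cite{FF}; the latter relate it to the Kuga--Satake construction. The decomposition theorem is used to prove simple connectedness in \cite{HN,S}, under hypotheses on the holomorphic forms of the whole manifold. Our proof of connectedness is the argument of Mukai \cite{Mu2}, as extended by Kaledin, Lehn and Sorger \cite{KLS}. Finally, the description of the strictly semistable sheaves, the covering (2.2.2), and the use of Donaldson classes to bound $b_2$ from below all go back to \cite{O2}. We prove what we need of these.

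The desingularization is part of the data of the theorem, and we quote its existence and local structure from Lehn and Sorger \cite{LS}. Apart from this we use only general facts on moduli of sheaves \cite{HL,Mu1} and on manifolds with trivial canonical bundle \cite{B,Bo}. They are stated where they are needed.

In \S2 we describe $\Mt$ and $\Sit$, and in \S3 we show that $\Mt$ is connected. In \S4 we collect the properties of $\Sit$ and prove the lemma of linear algebra. The theorem is deduced in \S5.

\subsection*{Notation}
Stability is that of Gieseker and Maruyama. Cohomology has complex coefficients unless stated otherwise. We write $p_S\colon J\times S\to S$ for the projection, and we omit pull-backs by projections. The normalized Poincar\'e bundle on $T$ is $\cP$. For $t=(x,\xi)\in T$ we put $L_t:=I_x\otimes\xi$, and we let $T^0:=T\setminus T[2]$.

The morphism $\Jh\times\Jh\to J$ given by $(\xi,\xi')\mapsto\sum c_1(\xi)c_1(\xi')$ vanishes on both axes, hence it is zero by rigidity. We use this whenever we evaluate $a_\vv$.

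\section{Description of $\Mt$}

\subsection{Strictly semistable sheaves}
Let $F$ be torsion-free with $\ch(F)=\vv$. A saturated subsheaf of rank one gives an exact sequence
\[
0\to I_Z(A)\to F\to I_{Z'}(-A)\to0,\qquad
2=c_2(F)=\operatorname{length}Z+\operatorname{length}Z'-A^2,
\]
so $A^2\ge-2$. The hyperplanes orthogonal to classes of square $-2$ are locally finite in the ample cone \cite[\S4.C]{HL}. By (1.1), some convex neighborhood $U$ of $\Theta$ meets none of them.

If $A$ is not numerically trivial, the Hodge index theorem and the evenness of $A^2$ show that $A\cdot H\ne0$ for all $H\in U$. Thus the sign of $A\cdot H$ is constant on $U$. If $A$ is numerically trivial, comparing reduced Hilbert polynomials amounts to comparing $\operatorname{length}Z$ with $1$, whatever the polarization.

Two things follow. First, all polarizations in $U$ define the same stable and semistable sheaves, so results stated for a $\vv$-generic polarization apply to $\Mv$. Second, the strictly semistable locus is
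\[
\Sigma_\vv=\{[L_t\oplus L_{t'}]\mid t,t'\in T\},\qquad\text{and}\qquad
a_\vv([L_t\oplus L_{t'}])=t+t'.\tag{2.1.1}
\]
Let $\Omega_\vv\subset\Sigma_\vv$ be the locus where $t=t'$.

\subsection{The desingularization}
By Mukai \cite{Mu1} the stable locus $\Mv^s$ is smooth and symplectic of pure dimension $10$, with tangent space $\Ext^1(F,F)$ at $[F]$. For the following result see \cite[Th.~1.1, \S2, Th.~4.5]{LS}. It is reviewed in \cite[\S2]{MRS}, where one also finds the identification of the resulting $\Mt$ with the variety given by the original procedure of \cite{O1,O2}.

\begin{stmt}{2.2.1}{Theorem (Lehn--Sorger)}
The blow-up $\pi_\vv\colon\Mtv\to\Mv$ of the reduced subscheme $\Sigma_\vv$ is smooth, and Mukai's form extends to a symplectic form $\omt_\vv$ on it. Along $\Sigma_\vv\setminus\Omega_\vv$ the space $\Mv$ has transversal $A_1$ singularities, so the exceptional divisor is a $\PP^1$-bundle there. The fiber over a point of $\Omega_\vv$ is a smooth quadric threefold.
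\end{stmt}

The group $T$ acts on $\Mv$ by translation and tensor product, and $a_\vv(t\cdot[F])=a_\vv([F])+2t$. The action preserves $\Sigma_\vv$, so it lifts to $\Mtv$. Therefore the action maps
\[
\cM\times T\to\Mv,\qquad \Mt\times T\to\Mtv\tag{2.2.2}
\]
are base changes of multiplication by $2$ on $T$, and so they are finite and \'etale. Consequently $\Mt$ is smooth and projective of pure dimension $6$, with trivial canonical bundle.

Let $\pi\colon\Mt\to\cM$ be the restriction of $\pi_\vv$, and set
\[
\Sigma:=\Sigma_\vv\cap\cM,\quad \Sigma^0:=\Sigma\setminus\Omega_\vv,\quad
\Sit:=\pi^{-1}(\Sigma),\quad \Sit^0:=\pi^{-1}(\Sigma^0),
\]
with their reduced structures. By (2.1.1) the morphism
\[
\kappa\colon T\to\cM,\qquad t\mapsto[L_t\oplus L_{-t}]
\]
induces a bijection, hence a homeomorphism, from $T/\pm1$ onto $\Sigma$. By (2.2.1) and (2.2.2) the variety $\Sigma^0$ is smooth, so $\Sigma^0\cong T^0/\pm1$. For the same reason $\Sit$ is a divisor and $\Sit^0\to\Sigma^0$ is a $\PP^1$-bundle in the classical topology. The complement $\Sit\setminus\Sit^0$ has dimension $3$, so $\Sit$ is irreducible.

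Let $e\in H^2(\Mt)$ be the class of $\Sit$, and let $\ell$ be a fiber of $\Sit^0\to\Sigma^0$. By adjunction
\[
\langle e,\ell\rangle=-2.\tag{2.2.3}
\]

\subsection{Tautological families}
Universal sheaves $\cE_i$ exist \'etale locally on $\Mv^s$, and they are locally unique up to an isomorphism which is determined up to a scalar. For $n\gg0$ the sheaves $\cV_i=p_*\cE_i(n\Theta)$ are vector bundles, of rank $N>0$ say. Scalars act trivially on $\cE_i\otimes\cV_i^*$, on the bundle of lines $\PP(\cV_i)$, and on $\cE_i\otimes\cO_{\PP(\cV_i)}(1)$. Hence these objects glue (cf.\ \cite[\S4.6]{HL}), and we obtain the following.
\begin{itemize}
\item[(a)] A projective morphism $Q\to\Mv^s$, which is an \'etale locally trivial $\PP^{N-1}$-bundle and is the modular map of a family of sheaves parametrized by $Q$.
\item[(b)] A sheaf $\cU$ on $J\times\Mv^s$, flat over $\Mv^s$. Its pull-back by the modular map of any family $\cF$ of stable sheaves is $\cF\otimes\cV$, for some vector bundle $\cV$ of rank $N$ on the base.
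\end{itemize}

\section{An application of Mukai's connectedness argument}

The following is a consequence of \cite[Th.~4.1]{KLS}. We include the argument because it is short. For the Chern class computation see also \cite{Ma1}.

\begin{stmt}{3.1}{Proposition}
$\Mt$ is connected.
\end{stmt}

\begin{proof}
The fibers of $\pi$ are connected, and so is $\Sigma$. Thus it suffices to exclude a connected component of $\cM$ disjoint from $\Sigma$. By (2.2.2), the translates of such a component would fill a connected component $Z$ of $\Mv$ contained in $\Mv^s$. Cutting $Q|_Z$ by general very ample divisors, we get a smooth projective tenfold $Y$ and a family $\cE$ on $J\times Y$ whose modular map $f\colon Y\to Z$ is surjective. Let $d>0$ be the degree of $f$.

For a semistable sheaf $G$ with $\ch(G)=\vv$, represent $Rp_{Y*}R\mathcal Hom(G,\cE)$ by a complex of vector bundles
\[
A^0\xrightarrow{\ a\ }A^1\xrightarrow{\ b\ }A^2 .
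\]
Its fiber at $y$ computes $\Ext^\bullet(G,\cE_y)$. The class $R=[A^1]-[A^0]-[A^2]$ has rank $8$. By Grothendieck--Riemann--Roch, its Chern classes in $H^*(Y)$ do not depend on $G$. If $G\not\cong\cE_y$, then $\Hom(G,\cE_y)=\Ext^2(G,\cE_y)=0$, by stability of $\cE_y$ and Serre duality. Taking $G$ strictly semistable, we find that $R$ is the class of a vector bundle of rank $8$. Hence $c_{10}(R)=0$.

Now take $[G]\in Z$ general, so that $f^{-1}([G])$ consists of $d$ points at which $f$ is \'etale. Near such a point $y$, the complex is the direct sum of a split exact complex and a complex
\[
\cO\to\cO^{10}\to\cO
\]
whose two maps vanish at $y$. Up to sign, the derivatives of these maps at $y$ are the Yoneda products with $T_yY\cong\Ext^1(G,G)$. It follows that the ten entries of each map generate the maximal ideal of $y$. For the first map this is clear, and for the second it is Serre duality.

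Let $\beta\colon Y'\to Y$ be the blow-up of the $d$ points, with exceptional divisor $D$, and pull the complex back to $Y'$. By the local description, the saturation $B^0$ of $\beta^*A^0$ in $\beta^*A^1$ is a subbundle, and $B^0/\beta^*A^0\cong\cO_D(D)$. Likewise the image $B^2$ of $\beta^*b$ is locally free, and $\beta^*A^2/B^2\cong\cO_D$. Thus $K:=\ker(\beta^*b)/B^0$ is a vector bundle of rank $8$, and
\[
[K]=\beta^*R-[\cO_D(D)]+[\cO_D],\qquad c(K)=\beta^*c(R)\cdot(1-D^2)^{-1}.
\]
Since $D\cdot\beta^*c_i(R)=0$ for $i>0$, we get
\[
0=\int_{Y'}c_{10}(K)=\int_Yc_{10}(R)+\int_{Y'}D^{10}=-d,
\]
a contradiction.
\end{proof}

\section{Analysis of $\Sit$}

\subsection{Coverings and holomorphic forms}
For an irreducible projective variety $V$, put
\[
h_V(s):=\sum_k h^0(\Omega^k_{V'})\,s^k,
\]
where $V'$ is any smooth projective model of $V$. This polynomial is a birational invariant, and $h_{V_1\times V_2}=h_{V_1}h_{V_2}$.

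\begin{stmt}{4.1.1}{Lemma}
Every finite unramified covering of $\Sit$ is trivial.
\end{stmt}

\begin{proof}
The map $\Sit\to\Sigma$ is proper, and its fibers are lines and smooth quadric threefolds. These are connected and simply connected. A finite covering of $\Sit$ is therefore trivial over the inverse image of a small neighborhood of any point of $\Sigma$, and it is the pull-back of a covering of $\Sigma$.

Write $T=\CC^4/\Lambda$. Then $\Sigma$ is homeomorphic to $\CC^4/\Gamma$, where $\Gamma$ is generated by the involutions $z\mapsto u-z$ with $u\in\Lambda$. A covering of $\Sigma$ becomes trivial on $\CC^4$, and $\Gamma$ permutes the sheets. Each generator has a fixed point and acts trivially on the fiber over it, so it preserves every sheet. Hence the covering is trivial.
\end{proof}

\begin{stmt}{4.1.2}{Lemma}
Every holomorphic form on $\Sit^0$ is the pull-back of a form on $\Sigma^0$ induced by a constant form of even degree on $T$. Moreover
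\[
h_{\Sit}(s)=1+6s^2+s^4.
\]
\end{stmt}

\begin{proof}
Holomorphic forms on a $\PP^1$-bundle come from the base, because the relative cotangent bundle has negative degree on the fibers. Forms on $\Sigma^0$ are the $(-1)$-invariant forms on $T^0$. By Hartogs' theorem these are the constant forms of even degree.

Conversely, such a form descends to the smooth projective variety $(\operatorname{Bl}_{T[2]}T)/\pm1$. It then pulls back to a regular form on any smooth projective model of $\Sit$.
\end{proof}

\subsection{Restriction of cohomology classes}
Let
\[
W:=\{\alpha\in H^2(\Mt)\mid\langle\alpha,\ell\rangle=0\}.
\]
By (2.2.3) we have $H^2(\Mt)=W\oplus\CC e$.

Let $P:=\Sit^0\times_{\Sigma^0}T^0$, with its natural maps $j\colon P\to\Mt$ and $p\colon P\to T^0$. The second map is a $\PP^1$-bundle, and $j^*e$ is non-zero on its fibers. By the Leray--Hirsch theorem,
\[
H^*(P)\text{ is a free $H^*(T^0)$-module with basis }1,\ j^*e.\tag{4.2.1}
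\]
Since $T^0$ is the complement of a finite set in a manifold of real dimension $8$, we have $H^k(T^0)=H^k(T)$ for $k\le6$. Hence there is a unique linear map
\[
r\colon W\to H^2(T)\qquad\text{such that}\qquad j^*\alpha=p^*r(\alpha).\tag{4.2.2}
\]
We view $r(\alpha)$ as an alternating form on the $8$-dimensional space $H_1(T)$. The next lemma will be applied to this map.

\begin{stmt}{4.2.3}{Lemma}
Let $V$ and $W$ be finite-dimensional complex vector spaces, with $\dim V=8$. Let $q$ be a non-degenerate quadratic form on $W$, and $r\colon W\to\bigwedge^2V^*$ a linear map. Suppose that $r(\alpha)$ has rank at most $4$ whenever $q(\alpha)=0$, and that $r(w)$ is non-degenerate for some $w\in W$. Then $\dim W\le7$.
\end{stmt}

\begin{proof}
The hypotheses give $q(w)\ne0$, so we may assume that $q(w)=1$. For $\alpha\in w^\perp$ define $A_\alpha\in\operatorname{End}V$ by
\[
r(\alpha)(x,y)=r(w)(A_\alpha x,y).
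\]
Both forms are alternating, so $A_\alpha$ is self-adjoint with respect to $r(w)$. If $q(\alpha)=-1$, then $\alpha+w$ and $\alpha-w$ are isotropic. In that case $A_\alpha+1$ and $A_\alpha-1$ both have kernel of dimension at least $4$, and hence $A_\alpha^2=1$.

Suppose that $\dim W\ge8$. Choose pairwise orthogonal $\alpha_1,\dots,\alpha_7\in w^\perp$ with $q(\alpha_i)=-1$, and put $A_i:=A_{\alpha_i}$. Applying the above to $\alpha_i$ and to $(\alpha_i+\alpha_k)/\sqrt2$, we get
\[
A_i^2=1,\qquad A_iA_k=-A_kA_i\quad(i\ne k).
\]
The complex Clifford algebra on six generators is the simple algebra of $8\times8$ matrices. Therefore $A_1,\dots,A_6$ generate $\operatorname{End}V$.

The invertible operator $\Pi=A_1A_2\cdots A_7$ commutes with every $A_i$. So it is a scalar, and in particular it is self-adjoint. But its adjoint is $A_7\cdots A_2A_1=(-1)^{21}\Pi=-\Pi$, a contradiction.
\end{proof}

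\section{Proof of Theorem (1.2)}

By \S2.2 and (3.1), $\Mt$ is a smooth connected projective sixfold with trivial canonical bundle.

\subsection{Proof that $\Mt$ is irreducible symplectic}
By the decomposition theorem \cite[Th.~2]{B} there is a connected finite \'etale cover
\[
X=X_1\times\dots\times X_m\longrightarrow\Mt,\qquad \dim X_i>0,
\]
in which at most one factor is an abelian variety. Each remaining factor is simply connected, and is either irreducible symplectic or Calabi--Yau with $h^{2,0}=0$. We claim that $m=1$.

By (4.1.1), the inverse image of $\Sit$ in $X$ is a disjoint union of copies of $\Sit$. Let $E$ be one of them. By (2.2.3), a dense subset of $E$ is covered by curves on which $E$ has degree $-2$. An effective divisor linearly equivalent to $E$ contains all these curves, so it equals $E$. Thus $h^0(\cO_X(E))=1$.

All factors but at most one have $H^1(\cO_{X_i})=0$, so $\cO_X(E)$ is an exterior tensor product of line bundles on the $X_i$. By the K\"unneth formula each of these has a one-dimensional space of sections. Hence $E$ is a sum of pull-backs of effective divisors on the factors. Since $E$ is irreducible, after renumbering we have
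\[
E=D\times X_2\times\dots\times X_m
\]
for a prime divisor $D\subset X_1$. Now (4.1.2) gives
\[
1+6s^2+s^4=h_D(s)\,h_{X_2}(s)\cdots h_{X_m}(s).
\]
The factors on the right have non-negative integer coefficients and constant term $1$, so none of them contains an odd power of $s$. The polynomial $1+6u+u^2$ is irreducible over $\QQ$, and $h_{X_i}\ne1$ because $X_i$ has trivial canonical bundle. If $m\ge2$, it follows that $h_{X_2}=1+6s^2+s^4$. This is impossible, since an abelian variety has $h^{1,0}>0$ and the other possible factors have $h^{2,0}\le1$. The claim is proved.

Since $X$ contains rational curves, it is not an abelian variety. So $X$ is simply connected, and $h^{1,0}(\Mt)=0$. Consequently the pull-back of $\omt_\vv$ to $\Mt\times T$ by (2.2.2) is the sum of $\omt$ and a two-form on $T$. This pull-back is non-degenerate, hence $\omt$ is symplectic.

In particular $h^{2,0}(X)\neq0$, so $X$ is irreducible symplectic. The holomorphic forms on such a manifold are spanned by the powers of its symplectic form \cite[\S4]{B}. Thus all holomorphic forms on $X$ come from $\Mt$, and
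\[
\chi(\cO_{\Mt})=\chi(\cO_X)=4.
\]
An \'etale cover multiplies $\chi(\cO)$ by its degree, so $X=\Mt$. This shows that $\Mt$ is simply connected and that $H^{2,0}(\Mt)=\CC\,\omt$.

\subsection{Proof that $b_2(\Mt)\le8$}
Write $\sigma:=\omt$. By \S5.1 the Beauville form $q$ on $H^2(\Mt)$ is defined. It is non-degenerate and, suitably scaled, it has the following two properties \cite[\S8]{B}, \cite{Bo}:
\begin{gather*}
q(\alpha,\gamma)=\int_{\Mt}\alpha\,\gamma\,\sigma^2\bar\sigma^2
\quad\text{for all $\alpha$, if $\gamma$ is of type $(1,1)$;}\tag{5.2.1}\\
q(\alpha)=0\ \Longrightarrow\ \alpha^4=0.\tag{5.2.2}
\end{gather*}
(The second is a consequence of the local Torelli theorem. The classes of the symplectic forms on small deformations fill an open subset of the irreducible quadric $q=0$, and their fourth powers vanish.)

By (4.1.2), the restriction of $\sigma$ to $\Sit^0$ is induced by a constant two-form $\sigma_T$ on $T$. A symplectic form on a six-dimensional space has rank $4$ on every hyperplane, so $\sigma_T$ is symplectic. Applying (5.2.1) and integrating along the fibers of $\Sit^0\to\Sigma^0$, we find
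\[
q(\alpha,e)=\int_{\Sit^0}\alpha\,\sigma^2\bar\sigma^2
=\langle\alpha,\ell\rangle\cdot\frac12\int_T\sigma_T^2\bar\sigma_T^2 ,
\]
and the last integral is non-zero. (This is the usual duality between an exceptional divisor and its ruling; cf.\ \cite{Ma2}.) Hence $W=e^\perp$ and $q(e)\ne0$, so $q$ is non-degenerate on $W$.

We check the two hypotheses of (4.2.3) for the map $r$ of (4.2.2). The class $w=\sigma+\bar\sigma$ lies in $W$, and $r(w)=\sigma_T+\bar\sigma_T$ is non-degenerate.

Next let $\alpha\in W$ be non-zero with $q(\alpha)=0$. Then $\alpha$ is a smooth point of the quadric $\{q=0\}\subset H^2(\Mt)$. The vector $e$ is tangent to the quadric at $\alpha$, because $q(\alpha,e)=0$. Differentiating (5.2.2) in the direction $e$ gives
\[
\alpha^3e=0.
\]
Pulling back to $P$ we get $p^*(r(\alpha)^3)\cdot j^*e=0$. By (4.2.1) this means that $r(\alpha)^3=0$ in $H^6(T^0)=H^6(T)=\bigwedge^6H^1(T)$. In other words, $r(\alpha)$ has rank at most $4$.

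Lemma (4.2.3) now gives $b_2(\Mt)=1+\dim W\le8$.

\subsection{A basis of $H^2(\Mt)$}
We define seven further classes. Identify $\Mt\setminus\Sit$ with $\cM\cap\Mv^s$. Restrict the sheaf $\cU$ of \S2.3 to $J\times(\Mt\setminus\Sit)$, and choose a coherent extension $\overline{\cU}$ to $J\times\Mt$. Define a linear map
\[
\mu\colon H^2(J)\to H^2(\Mt),\qquad
\mu(\alpha):=-\frac1N\,p_{\Mt*}\bigl(\ch_2(\overline{\cU})\,\alpha\bigr).
\]
Let $\cF$ be a family of stable sheaves parametrized by a smooth variety $S$, with modular map $\varphi\colon S\to\Mt\setminus\Sit$. The sheaves $\cF_s$ have $c_1=0$, so the Chern classes of the bundle $\cV$ in \S2.3(b) do not contribute to the push-forward. Thus
\[
\varphi^*\mu(\alpha)=-p_{S*}\bigl(\ch_2(\cF)\,\alpha\bigr).\tag{5.3.1}
\]

The last class comes from Le Potier's determinant line bundles \cite[Th.~8.1.5]{HL}. Let $u\in K(J)$ have $c_1(u)$ proportional to the polarization, and assume that $\chi(u\cdot[F])=0$ when $\ch(F)=\vv$. Then there is a line bundle on all of $\Mv$ whose pull-back by the modular map of any family $\cF$ of semistable sheaves is $\det Rp_{S*}(u\cdot[\cF])$.

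We take $u=[\cO_J]+[\CC_0]$, which is allowed since $\chi(F)+\operatorname{rk}F=0$. Let $\lambda\in H^2(\cM)$ be the first Chern class of the resulting line bundle, restricted to $\cM$. For a family $\cF$ of semistable sheaves with smooth base $S$ and modular map $\varphi\colon S\to\cM$, Grothendieck--Riemann--Roch gives
\[
\varphi^*\lambda=p_{S*}\bigl(\ch_3(\cF)+\eta\,c_1(\cF)\bigr).\tag{5.3.2}
\]

\begin{stmt}{5.3.3}{Proposition}
The linear map
\[
H^2(J)\oplus\CC\oplus\CC\to H^2(\Mt),\qquad(\alpha,a,b)\mapsto\mu(\alpha)+a\,\pi^*\lambda+b\,e
\]
is injective.
\end{stmt}

\begin{proof}
We first show that $\pi^*\lambda\ne0$. On $J\times T=J\times J\times\Jh$, let $\Delta$ be the locus where the first two coordinates agree, and let $c$ be the pull-back of $c_1(\cP)$ from the first and third factors. The family $\{L_t\}_{t\in T}$ has Chern character $(1-[\Delta])\exp(c)$. Since $c\in H^1(J)\otimes H^1(\Jh)$, we have $\eta c=0$ and $p_{T*}(c^3)=0$. So the right-hand side of (5.3.2), evaluated on this family, is
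\[
-p_{T*}([\Delta]\,c)=-c_1(\cP).
\]
The family $\{L_{-t}\}$ gives the same class, because $-1$ acts trivially on $H^2(T)$. The class $\pi^*\lambda$ lies in $W$, and we conclude that
\[
r(\pi^*\lambda)=\kappa^*\lambda=-2c_1(\cP)\ne0.\tag{5.3.4}
\]

Next we construct a family of stable sheaves; they belong to the divisor called $B$ in \cite{O2}. Fix $\xi\in\Jh$ with $\xi\not\cong\xi^{-1}$. Let $S$ be the variety of triples $(x,\phi_+,\phi_-)$, where $x\in J\setminus J[2]$ and $\phi_\pm\colon\xi|_{\pm x}\to\xi^{-1}|_{\pm x}$ are isomorphisms. Let $g\colon S\to J$ be the map to the first coordinate. As $\xi$ is topologically trivial, $S$ is a topologically trivial $(\CC^*)^2$-bundle over $J\setminus J[2]$. Hence $g^*\colon H^2(J)\to H^2(S)$ is injective.

To a point of $S$ associate the kernel $F$ of the surjection
\[
\xi\oplus\xi^{-1}\longrightarrow\xi^{-1}|_{x}\oplus\xi^{-1}|_{-x},\qquad
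(s_1,s_2)\longmapsto\bigl(s_2(\pm x)-\phi_\pm s_1(\pm x)\bigr)_\pm .
\]
Then $\ch(F)=\vv$, the determinant of $F$ is trivial, and $\sum c_2(F)=0$.

To see that $F$ is stable, let $L\subset F$ be of rank one with $c_1(L)\cdot\Theta\ge0$. A non-zero map $L^{**}\to\xi^{\pm1}$ must be an isomorphism. Since $\xi\not\cong\xi^{-1}$, the sheaf $L$ lies in one of the two summands, with finite colength. But $F\cap\xi^{\pm1}=I_{\{x,-x\}}\otimes\xi^{\pm1}$, so $\chi(L)\le-2<\chi(F)/2$, as required.

These kernels form a family $\cF$ on $J\times S$, with modular map $\varphi\colon S\to\Mt\setminus\Sit$. Let $\Gamma_\pm\subset J\times S$ be the graphs of $\pm g$. Their normal bundles are trivial and $c_1(\xi)=0$ in cohomology, so
\[
\ch(\cF)=2-[\Gamma_+]-[\Gamma_-].
\]
By (5.3.1) and (5.3.2), and because $\varphi(S)$ misses $\Sit$, we obtain
\[
\varphi^*\mu(\alpha)=2g^*\alpha,\qquad\varphi^*\pi^*\lambda=0,\qquad\varphi^*e=0.
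\]

Now suppose that $\mu(\alpha)+a\,\pi^*\lambda+b\,e=0$. Pulling back to $S$ gives $\alpha=0$. Evaluating on $\ell$ then gives $b=0$, by (2.2.3). Finally $a=0$, by (5.3.4).
\end{proof}

Since $b_2(J)=6$, the proposition gives $b_2(\Mt)\ge8$. Together with \S5.1 and \S5.2, this proves Theorem (1.2). \qed

\begin{thebibliography}{MRS}

\bibitem[B]{B} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BG]{BG} V. Bertini, F. Giovenzana, \emph{Hodge structure of O'Grady's singular moduli spaces}, arXiv:2203.07917.

\bibitem[Bo]{Bo} F. Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

\bibitem[FF]{FF} S. Floccari, L. Fu, \emph{The Hodge conjecture for Weil fourfolds with discriminant 1 via singular OG6-varieties}, arXiv:2504.13607.

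\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HN]{HN} D. Huybrechts, M. Nieper-Wisskirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. \textbf{267} (2011), 939--963.

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[LS]{LS} M. Lehn, Ch. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006), 753--770.

\bibitem[Ma1]{Ma1} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002), 61--82.

\bibitem[Ma2]{Ma2} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53} (2013), 345--403.

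\bibitem[MRS]{MRS} G. Mongardi, A. Rapagnetta, G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compositio Math. \textbf{154} (2018), 984--1013.

\bibitem[Mu1]{Mu1} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mu2]{Mu2} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties, Oxford University Press, 1987, 341--413.

\bibitem[O1]{O1} K. G. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[O2]{O2} K. G. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505; arXiv:math/0010187.

\bibitem[R]{R} A. Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34.

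\bibitem[S]{S} M. Schwald, \emph{On the definition of irreducible holomorphic symplectic manifolds and their singular analogs}, arXiv:2003.06004.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, \emph{$k$-symplectic structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom. Phys. \textbf{92} (2015), 147--156.

\bibitem[W]{W} B. Wu, \emph{Hodge numbers of O'Grady 6 via Ng\^o strings}, arXiv:2105.08545.

\end{thebibliography}
\end{document}
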